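\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Massive One-Loop Tensor Integrals with Stability Bounds\\ Independent of Gram Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one-dimensional representations of the finite three- and four-point basis integrals of the Golem reduction, for any rank and any internal masses, together with a rule for evaluating them. For all collider kinematics we prove that the rule converges exponentially. Its terms exceed the scalar integral by at most a factor of order $\ln^2(\Lambda/\gamma)$, where $\Lambda$ is the largest scale and $\gamma$ is the width or a finite Feynman regulator. Neither bound depends on a Gram or Cayley determinant. Furthermore, we obtain the four-dimensional tensor boxes without inverting either determinant.
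\end{abstract}

\section{Introduction}

A next-to-leading order calculation needs one-loop tensor integrals at every point of phase space. Their reduction to scalar integrals~\cite{PV} divides by Gram determinants, and produces large cancelling terms wherever these are small.

The Golem method~\cite{BGHPS,golem95,Golem} stops the reduction at a basis of triangles and boxes with Feynman parameters in the numerator, and integrates these numerically in one dimension. In~\cite{Golem} this was available for massless propagators only. Complex masses were added to the library in~\cite{golem95C}. One-dimensional representations of the massive triangles followed in~\cite{GPRZ}, where the simultaneous vanishing of the Gram and Cayley determinants needs a separate treatment and the boxes are deferred. The thesis~\cite{Zidi} aims at such representations for the whole basis. We have not been able to consult it, and claim no priority for their mere existence.

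Other approaches expand around vanishing determinants~\cite{DD,FR,OL2} or use different low-dimensional representations~\cite{FPPU,DCT}. The library Collier chooses among several expansions by means of error estimates and returns the best result, which is stable at almost all points~\cite{Collier}. Recently, stretched exponential convergence has been proved for a quadrature in loop momentum space in Euclidean kinematics, with a proof of concept above threshold~\cite{DDKS}.

To our knowledge, none of these methods has a bound on its cost and its cancellations which holds throughout physical phase space. We prove such a bound for the massive basis integrals. It holds above and at thresholds, and when any number of Gram and Cayley determinants or their minors vanish together. The method is described in sections~\ref{sec:over} to~\ref{sec:quad}. The bounds are given in section~\ref{sec:basis} and extended to the four-dimensional box in section~\ref{sec:box}.

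\section{Overview of the Algorithm}
\label{sec:over}

For $N=3$ or $4$ propagators with real momentum offsets $r_j$ and masses $m_j$ we set
\begin{equation}
S_{ij}=(r_i-r_j)^2-m_i^2-m_j^2,\qquad F(z)=-\tfrac12 z^TSz .
\end{equation}
The Feynman parameters $z$ range over the simplex $\Delta$ spanned by the unit vectors $e_i$, with measure $\rd z=\rd z_1\cdots\rd z_{N-1}$. We assume
\begin{equation}
|S_{ij}|\le\Lambda,\qquad \im m_j^2\le-\gamma<0,\qquad\text{and put}\quad L=\ln(\Lambda/\gamma).
\end{equation}
If some masses are real, $\gamma$ is the Feynman regulator, which we keep finite. The choice $\gamma=10^{-16}\Lambda$, at the level of the double precision rounding error of $S$, gives $L\approx37$. The integrals to be computed are
\begin{equation}
I_N[P]=\int_\Delta\rd z\,\frac{P(z)}{F(z)},\qquad
K_N[P]=\int_\Delta\rd z\,P(z)\ln\frac{F(z)}{\Lambda}.
\end{equation}
Here $P$ is a polynomial of degree at most $r$ with $\|P\|\le1$, where $\|\cdot\|$ is the sum of the moduli of the coefficients. Up to signs and ultraviolet terms, these are the triangles in four and six dimensions and the boxes in six and eight dimensions which form the basis of~\cite{BGHPS}.

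In all derivations we set $\Lambda=1$, so that $\im F\le-\gamma$ and $|F|\le\frac12$ on $\Delta$. The letter $C$ denotes absolute constants, which may change from line to line.

For real vectors $\nu,\nu'$ whose components sum to zero,
\begin{equation}
\nu^TS\nu'=-2\Big(\sum_i\nu_ir_i\Big)\cdot\Big(\sum_j\nu'_jr_j\Big)
\label{gram}
\end{equation}
is minus the Gram form. It is real, so $\im F$ is affine on $\Delta$. We assume that this form is \emph{not definite}. As noted for triangles in~\cite{GPRZ}, this holds in every decay or two-body collision. One of the $N\ge3$ vertices of the loop then carries only outgoing particles, so its momentum has $p^2\ge0$, while Minkowski space contains no plane of timelike vectors. If $g_+\ge0\ge g_-$ are the extreme eigenvalues of the form and $\nu_\pm$ the unit eigenvectors, then $\nu=\sqrt{-g_-}\,\nu_++\sqrt{g_+}\,\nu_-$ satisfies $\nu^TS\nu=0$. If the form vanishes we take any $\nu\ne0$.

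To measure cancellations we define the \emph{size} of a formula as the number obtained when each term of each sum is replaced by its modulus. The building blocks which are not broken up further are the coefficients and roots of the linear and quadratic polynomials on each integration interval, their differences, and the logarithms formed from them. The ratio of size to value measures how strongly errors in these blocks can be amplified. For the reduction to scalar integrals it grows like an inverse power of the Gram determinant.

The algorithm slices $\Delta$ by planes containing $\nu$, evaluates each slice in terms of two-point functions, and integrates over the slices with a Gauss rule on a mesh fixed in advance.

\section{Reduction to One-Dimensional Integrals}
\label{sec:red}

The function $F$ is linear along $\nu$. This goes back to 't~Hooft and Veltman~\cite{tHV} and is also the starting point of~\cite{GPRZ}. We use it in such a way that all pieces lie inside $\Delta$ and have positive weights.

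We normalise $\nu=a-b$, where $a,b\in\Delta$ have disjoint supports. Given $z\in\Delta$, let $\alpha=\min_i z_i/a_i$ and $\beta=\min_j z_j/b_j$, with the minima taken over the supports and attained at $i$ and $j$. Then $z-\alpha a-\beta b$ is a non-negative combination of the $e_k$ with $k\ne i,j$. Hence $\Delta$ is covered by the simplices with vertices $a$, $b$ and $e_k$ ($k\ne i,j$). Their relative volumes are $a_ib_j$. These sum to one, so the overlaps have measure zero.

In one such simplex let $T$ be the face opposite to $a$, and let $y$ be the barycentric coordinate of $b$ on $T$. Each point has the form $\bar z+w\nu$ with $\bar z\in T$ and $0\le w\le y(\bar z)$, and
\begin{equation}
F(\bar z+w\nu)=F(\bar z)+w\,\delta,\qquad \delta=-\nu^TS\bar z .
\end{equation}
By~(\ref{gram}) the affine function $\delta$ has constant imaginary part.

For $N=4$ we order the vertices of $T$ by $\re\delta$ and cut $T$ along the level line of $\delta$ through the middle one. If $\delta$ is constant no cut is needed. This gives at most two triangles, each with vertices $t_0,t_1,t_2$ such that $\delta(t_1)=\delta(t_2)$. For $N=3$ we take $t_0=e_k$ and $t_1=t_2=b$. In both cases we write
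\begin{equation}
\bar z=(1-x)\,t_0+x\,[(1-u)\,t_1+u\,t_2],\qquad 0\le x,u\le1 .
\end{equation}
Then $\delta$ \emph{depends only on $x$}. With $Q_0(u,x)=F(\bar z)$ and $Q_1=Q_0+y\delta$ we obtain, for $f(F)=1/F$ or $\ln F$,
\begin{align}
\int_\Delta\rd z\,P\,f(F)&=\sum_{\text{cells}}\omega\int_0^1\rd x\,x^{N-3}J(x),
\label{rep}\\
J(x)&=\int_0^1\rd u\int_0^y\rd w\,P(\bar z+w\nu)\,f(Q_0+w\delta).
\end{align}
There are at most two cells for the triangle and eight for the box. The weight $\omega$ is $a_ib_j$ times the fraction of $T$ occupied by the cell, so $\omega\ge0$ and $\sum\omega=1$.

The function $J$ is elementary. For $\delta\ne0$ let $w_*=-Q_0/\delta$. Showing only the dependence of $P$ on $w$, we have
\begin{equation}
\int_0^y\frac{P\,\rd w}{F}=\frac1\delta\Big[P(w_*)(\ln Q_1-\ln Q_0)
+\int_0^y\frac{P(w)-P(w_*)}{w-w_*}\,\rd w\Big].
\label{exact}
\end{equation}
The logarithms are principal ones, since $\im F<0$. Thus $\delta^{r+1}J$ is a combination of $1$ and the two-point integrals $\int_0^1u^k\ln Q_j\,\rd u$ with $k\le2r$, whose coefficients are polynomials in $x$ of norm at most $C^{r+1}$. The apparent pole at $\delta=0$ is dealt with in the next section.

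The logarithmic kernel reduces to the same case, because with $\tilde P(w)=\int_0^wP$
\begin{equation}
\int_0^yP\ln F\,\rd w=\tilde P(y)\ln Q_1-\delta\int_0^y\frac{\tilde P\,\rd w}{F}.
\label{log}
\end{equation}
Below we only use that the numerator is bounded by one on the cell and is a polynomial in $\bar z$ and $w$ of norm at most $C^{r+1}$. This is also true of $\tilde P$, with $r$ increased by one.

\section{Evaluation of the Integrand}
\label{sec:eval}

We first need the two-point integrals. Part~(a) of the following lemma is the usual evaluation~\cite{PV,DD}. In part~(b) it matters that the weight $y$ is kept in the bound.

\begin{lemma}\label{two}
Let $q(u)$ have degree at most two and $\im q<0$ on $[0,1]$, and let $y\ge0$ be affine on $[0,1]$. There are explicit formulae for
\begin{itemize}
\item[(a)] $\int_0^1u^k\ln q\,\rd u$, of size at most $C^{k+1}\,(1+|\ln\max|q||)$,
\item[(b)] $\int_0^1u^k\,y/q\,\rd u$, of size at most $C^{k+1}\int_0^1y/|q|\,\rd u$.
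\end{itemize}
\end{lemma}

\begin{proof}
Let the roots be $v_1,v_2\notin[0,1]$, with $|v_1|\le|v_2|\le\infty$.

(a) Write $q=A\,l_1l_2$, with $l_i=u-v_i$ if $|v_i|<2$ and $l_i=1-u/v_i$ otherwise. Then $|A|$ equals $\max|q|$ up to a bounded factor, and $\ln q-\ln A-\ln l_1-\ln l_2$ is a bounded constant. The term $\ln(1-u/v)$ is expanded in a series of ratio at most $\frac12$. The primitive of $u^k\ln(u-v)$ consists of positive powers of $u-v$ and their products with $\ln(u-v)$, all bounded by $C^{k+1}$.

(b) Writing $y=y(0)(1-u)+y(1)u$ and reflecting $u\to1-u$ in the first term, we see that it suffices to obtain $\int u^k/q$ for $k\ge1$ with size $C^k\mathcal M$, where $\mathcal M=\int u/|q|$. If $|v_1|\ge2$, we expand both factors $(1-u/v_i)^{-1}$ in geometric series, and the claim follows because $|q|$ is constant up to a bounded factor.

Now let $|v_1|<2$. On $[0,|v_1|/2]$ the function $|q|$ varies by at most a factor nine, and elsewhere $|v_1|\le2u$. Therefore
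\begin{equation}
|v_1|\int_0^1\frac{\rd u}{|q|}\le C\mathcal M .
\label{weight}
\end{equation}
Let $g(v)=\int_0^1\rd u/(u-v)=\ln(1-1/v)$. If $|v_2|\ge4$, we write $q=A(u-v_1)(1-u/v_2)$ and
\[
\frac1q=\frac{1}{A\,(1-v_1/v_2)}\Big(\frac1{u-v_1}-\frac1{u-v_2}\Big).
\]
The second fraction is expanded, and the first gives $v_1^kg(v_1)$ plus a polynomial in $v_1$. The bound follows from $1/|A|\le C\mathcal M$, $|g(v_1)/A|\le C\int1/|q|$ and~(\ref{weight}).

If $|v_2|<4$, we write $q=A(u-v_1)(u-v_2)$. Polynomial division gives
\[
A\int_0^1\frac{u^k\,\rd u}{q}=v_1^k\,\frac{g(v_1)-g(v_2)}{v_1-v_2}
+g(v_2)\sum_{i<k}v_1^iv_2^{k-1-i}+\text{polynomial in }v_1,v_2 .
\]
The difference quotient equals $A\int1/q$. Moreover $|g(v_2)|\le|A|\int(u+|v_1|)/|q|$ and $1/|A|\le C\mathcal M$, so~(\ref{weight}) again bounds all terms. The quotient itself is evaluated in the standard way~\cite{Higham}, using
\[
g(v_1)-g(v_2)=\ln\Big(1+\frac{v_1-v_2}{v_1(v_2-1)}\Big)+2\pi i\,m,\qquad m\in\{0,\pm1\},
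\]
or its limit if $v_1=v_2$. For $m=0$ there is no subtraction. For $m\ne0$ the sum has modulus at least $\pi$, so its size is at most five times its modulus.
\end{proof}

We now fix $x$ and take $f=1/F$. With $\bar Q=(Q_0+Q_1)/2$, we call $u$ \emph{near} if both $|\re\bar Q|$ and $|\im\bar Q|$ are at most $2|\delta|y$, and \emph{far} otherwise. The boundaries solve two quadratic equations and a linear one, so $[0,1]$ splits into at most six intervals. For $\delta=0$ all points are far.

On near intervals we use~(\ref{exact}) and Lemma~\ref{two}(a). On far intervals we replace the $w$-integral by the Gauss--Legendre rule with $n_w\ge(r+1)/2$ nodes, and do the $u$-integral at each node by Lemma~\ref{two}(b). Each interval is first mapped to $[0,1]$.

\begin{lemma}\label{slice}
Let $M(x)=\int_0^1\rd u\int_0^y\rd w/|F|$. The formula just described has size at most $C^{r+1}M(x)$, and differs from $J(x)$ by at most $\frac{10}{3}\,4^{\,r-2n_w}M(x)$.
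\end{lemma}

\begin{proof}
On a far interval put $w=y(1+\tau)/2$ with $|\tau|\le1$. Then $F=\bar Q\,(1+\xi\tau)$ with $|\xi|\le\frac14$. The first $2n_w-r$ terms of the geometric series for $1/(1+\xi\tau)$, multiplied by $P$, are integrated exactly. The remainder is at most $\frac43\,4^{\,r-2n_w}$ and enters both the integral and the Gauss sum. Since $y/|\bar Q|\le\frac54\int_0^y\rd w/|F|$, the error bound follows. The bound on the size follows from Lemma~\ref{two}(b), because $|F|$ varies with $\tau$ by at most a factor $\frac53$.

On a near interval of length $h$ we have $|F|\le4|\delta|y$. The quadratic polynomial $w_*$ is thus bounded by four, and its coefficients in the rescaled variable are bounded. All polynomials in the bracket of~(\ref{exact}) then have norm at most $C^{r+1}$. Let $Y=\max y$ and $s_j=\max|Q_j|/(|\delta|Y)\le4$, with the maxima taken over the interval. Dividing the arguments of both logarithms by $|\delta|Y$, we find a size of at most
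\begin{equation}
C^{r+1}\,\frac{h}{|\delta|}\,\big(1+|\ln s_0|+|\ln s_1|\big).
\label{nearsize}
\end{equation}
On the other hand $\int_0^y\rd w/|F|\ge|\delta|^{-1}\ln(1+|\delta|y/|Q_j|)$ for $j=0,1$, and $y\ge Y/2$ on half of the interval. The interval therefore contributes at least $\frac{h}{2|\delta|}\ln\big(1+\frac1{2s_j}\big)$ to $M$. As $1+|\ln s|\le C\ln(1+\frac1{2s})$ for $0<s\le4$, this dominates~(\ref{nearsize}) up to a factor $C^{r+1}$.
\end{proof}

For $r=3$ and $n_w=15$ the factor multiplying $M$ in the error is below $2\times10^{-16}$.

\section{Automated Construction of the Quadrature Rule}
\label{sec:quad}

We integrate over $x$ on a geometrically graded mesh, as in $hp$-quadrature (cf.~\cite{DDKS}). Both ends of the segment $0\le w\le y$ are affine in $x$ and $xu$, so
\begin{equation}
Q_j=A_j\,(xu)^2+B_j(x)\,xu+Q_j(0,x),
\end{equation}
with $A_j$ constant and $B_j$ affine. Let $Z$ be the set of complex zeros of
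\begin{equation}
x,\quad \delta(x),\quad Q_j(0,x),\quad Q_j(1,x),\quad B_j(x)^2-4A_jQ_j(0,x)\qquad(j=0,1),
\label{list}
\end{equation}
where polynomials that vanish identically are ignored. It has at most 14 points, all given by linear or quadratic equations.

Starting from $[0,1]$, we bisect an interval $[x_0-h,x_0+h]$ whenever $h>\gamma/16$ and some point of $Z$ is closer to $x_0$ than $8h$. Each point of $Z$ causes at most eight bisections per level, so the mesh has at most $CL$ intervals. On each of them we use the Gauss--Legendre rule with $n_x$ nodes.

\begin{lemma}\label{approx}
Let $0<\eta\le\gamma$ and $n_x=\lceil C(r+1)\ln(1/\eta)\rceil$. For both kernels and on every mesh interval, $x^{N-3}J(x)$ differs by at most $\eta$ from a polynomial of degree less than $n_x$.
\end{lemma}

\begin{proof}
It suffices to find a function which is within $\eta/2$ of $J$ on the interval, and which is analytic and bounded by $\eta^{-C(r+1)}$ on the disc $U=\{|x-x_0|\le2h\}$. Its Taylor series at $x_0$ then converges on the interval with ratio $\frac12$.

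Suppose first that $h\le\gamma/16$. At fixed $u$ and $w/y$, the point $z$ is affine in $x$, so $F$ is quadratic in $x$ with $|F'(x_0)|\le2$ and $|F''|\le4$. Hence $\im F\le-\gamma/2$ on $U$, and $J$ itself has the required properties.

Otherwise the polynomials~(\ref{list}) have no zeros within $8h$ of $x_0$, or vanish identically. On $U'=\{|x-x_0|\le4h\}$ each of their linear factors changes in modulus by at most a factor two, and $|x|\le\frac32$. If $|\delta(x_0)|\le\eta\gamma^2/4$, we replace $1/F$ by $1/Q_0$, which changes $J$ by at most $\eta/2$. If not, then $|\delta|\ge\eta\gamma^2/8$ on $U'$, and we use~(\ref{exact}) together with
\[
(k+1)\int_0^1u^k\ln Q\,\rd u=\ln Q(1,x)-\int_0^1u^{k+1}\,\frac{\partial_uQ}{Q}\,\rd u,
\qquad Q=Q_0,Q_1 .
\]
The logarithmic kernel is included by~(\ref{log}). As $|\ln Q(1,x)|\le CL$ on $U'$, it remains to show that $\phi_k(x)=\int_0^1u^k\,\rd u/Q$ continues to $U$ with $|\phi_k|\le\gamma^{-C(k+1)}$.

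Write $Q=Q(1,x)\prod_{i=1,2}[u+\lambda_i(1-u)]$ and put $\lambda_0=1$. The discriminant of $Q$ is $Q(1,x)^2(\lambda_1-\lambda_2)^2$, and the coefficient of $u^2$ is $Q(1,x)(1-\lambda_1)(1-\lambda_2)$. By the choice of $Z$, the $\lambda_i$ are therefore analytic on $U'$, and each difference $\lambda_i-\lambda_j$ is either free of zeros or identically zero. The formula for the roots shows that $Q(1,x)\lambda_i$ and $Q(0,x)/\lambda_i$ are bounded. Hence $\gamma/C\le|\lambda_i|\le C/\gamma$.

The substitution $s=u/(1-u)$ gives, for real $x$,
\begin{equation}
Q(1,x)\,\phi_k=\int_0^\infty\frac{s^k\,\rd s}{(s+1)^k(s+\lambda_1)(s+\lambda_2)}
=\oint\frac{\rd\mu}{2\pi i}\,\frac{\mu^k\ln\mu}{(\mu-1)^k(\mu-\lambda_1)(\mu-\lambda_2)},
\label{cauchy}
\end{equation}
with a contour around the poles. We continue each $\ln\lambda_i$ from its principal value at $x_0$. Its real part is bounded by $CL$ on $U'$, so $|\ln\lambda_i|\le CL$ on $U$ by the Borel--Carath\'eodory inequality.

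We claim that two of the $\lambda_i$ which come very close in $U$ lie on the same sheet of the logarithm. At $x_0$ we have $\gamma\le|Q|\le C|u+\lambda_i(1-u)|$ on $[0,1]$. Choosing $u=|\lambda_i|/(1+|\lambda_i|)$ gives $|\arg\lambda_i|\le\pi-\kappa\gamma$ with an absolute constant $0<\kappa<1$. The function $\chi=\lambda_i/\lambda_j-1$ satisfies $|\chi|<H=C/\gamma^2$ on $U'$. Unless $\chi\equiv0$, the function $\ln(H/|\chi|)$ is positive and harmonic there. By Harnack's inequality it varies on $U$ by at most a factor nine. So if $|\chi|\le H(\kappa\gamma/2H)^9$ somewhere in $U$, then $|\chi|\le\kappa\gamma/2$ on all of $U$. In that case $\ln\lambda_i-\ln\lambda_j=\ln(1+\chi)$ holds at $x_0$, and hence throughout $U$. This proves the claim.

For $x\in U$ we draw discs of radius $\rho=\gamma^{C}$ around $\lambda_0,\lambda_1,\lambda_2$, each carrying the branch of $\ln\mu$ that belongs to its centre. For large enough $C$ they avoid the origin, and by the claim the branches agree on overlaps. Integrating~(\ref{cauchy}) over the boundary of their union gives the continuation of $\phi_k$. On this contour the denominator is at least $\rho^{k+2}$ and the numerator is at most $(C/\gamma)^kCL$, which yields the bound.
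\end{proof}

\section{Results for the Basis Integrals}
\label{sec:basis}

So far the terms have been compared with the integral of $1/|F|$. Above threshold $\re F$ changes sign, and the integral of $1/F$ could conceivably be much smaller. The next lemma shows that at most a factor $CL$ is lost.

\begin{lemma}\label{abs}
Let $F$ be a polynomial of degree at most two on a convex polytope $\Omega\subset\mathbb R^k$, with $\im F\le-\gamma$ and $|F|\le\frac12$. Then
\[
\int_\Omega\frac{1}{|F|}\le CL\,\Big|\int_\Omega\frac1F\Big| .
\]
\end{lemma}

\begin{proof}
We first consider $F$ on $[0,1]$ and show that, if $\arg F$ changes by $\pi/2$ across a subinterval $[\alpha,\beta]$, then
\begin{equation}
\int_0^1\frac{\rd u}{|F|}\le CL\int_\alpha^\beta\frac{\rd u}{|F|}.
\label{needle}
\end{equation}
The roots $v_i$ have distance at least $\gamma/C$ from $[0,1]$, so $\int_0^1\rd u/|u-v_i|\le CL$. One root, say $v_1$, sees $[\alpha,\beta]$ under an angle of at least $\pi/4$. Let $h=|\im v_1|$. Points with $|u-\re v_1|>4h$ account for an angle of at most $2\arctan\frac14<\frac12$. Hence $|u-v_1|\le5h$ on a part of $[\alpha,\beta]$ of length at least $h/4$. This proves~(\ref{needle}) for linear $F$.

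For $F=A(u-v_1)(u-v_2)$ and $s=|v_1-v_2|$, the integral on the right is at least $[20|A|(s+5h)]^{-1}$. The one on the left is at most $CL/(|A|s)$ by partial fractions. If $s\le h/2$ it is also at most $2\pi/(|A|h)$, because then $|u-v_2|\ge|u-v_1|/2$. So~(\ref{needle}) holds in all cases.

Now let $\Omega_0$ be the closed part of $\Omega$ where $|\re F|\le|\im F|$. Let $\Omega_\pm$ be the interior points where $\pm\re F>|\im F|$. Denote the integrals of $1/|F|$ over these sets by $\sigma_0$ and $\sigma_\pm$.

We use the localisation lemma of Lov\'asz and Simonovits~\cite{LS}: if two lower semicontinuous integrable functions on $\mathbb R^k$ have positive integrals, then there are a segment and an affine function $l\ge0$ on it such that both functions have positive integrals along the segment with weight $l^{k-1}$.

Suppose that both $\sigma_\pm>\Gamma\sigma_0$. We apply the lemma to the two functions $(\mathbf 1_{\Omega_\pm}-\Gamma\,\mathbf 1_{\Omega_0})/|F|$, restrict the segment to $\Omega$, and orient it so that $l$ does not decrease. It meets both $\Omega_+$ and $\Omega_-$. Let $[\alpha,\beta]\subset\Omega_0$ be its last passage from one of these sets to the other. The set which is left behind lies entirely before $\alpha$, where the weight is no larger than on $[\alpha,\beta]$. By~(\ref{needle}) its weighted integral is at most $CL$ times that over $[\alpha,\beta]$. This is a contradiction for $\Gamma=CL$, so $\min\sigma_\pm\le CL\sigma_0$.

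Finally, the imaginary part of $I=\int_\Omega1/F$ gives $|I|\ge\sigma_0/\sqrt2$, and the real part gives $|I|\ge\max\sigma_\pm/\sqrt2-\min\sigma_\pm-\sigma_0$. Together these bound $\sigma_0+\sigma_++\sigma_-$ by $CL|I|$.
\end{proof}

\begin{theorem}\label{main}
Let $N=3$ or $4$, let the Gram form not be definite, and let $0<\varepsilon\le\frac12$. The rule of sections~\ref{sec:red} to~\ref{sec:quad} yields $I_N[P]$ with
\begin{equation}
\text{error}\le\varepsilon\,|I_N[1]|,\qquad
\text{size}\le C^{r+1}L^2\,|I_N[1]| ,
\end{equation}
and $K_N[P]$ with error at most $\varepsilon$ and size at most $C^{r+1}L$. It uses at most
\begin{equation}
C\,(r+1)\,L\,\ln\frac{\Lambda}{\varepsilon\gamma}
\end{equation}
values of the integrand, each with $n_w\le C\,(r+\ln(L/\varepsilon))$. The constant $C$ is independent of all masses and momenta.
\end{theorem}

\begin{proof}
We have $\im(1/F)\ge4\gamma$, and the volume of $\Delta$ is at least $\frac16$, so $|I_N[1]|\ge\frac23\gamma$. Take $\eta=\varepsilon\gamma/6$ in Lemma~\ref{approx}. Since all weights are positive, the error of the $x$-integration is at most $2\eta\le\frac\varepsilon2|I_N[1]|$. The number of nodes is $n_x$ times the number of intervals, as stated.

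Let $x_i$ and $W_i$ be the nodes and weights. By Lemma~\ref{slice} the remaining error and the size are controlled by
\[
\Sigma=\sum_{\text{cells}}\omega\sum_iW_i\,x_i^{N-3}M(x_i).
\]
Each slice is a convex polygon in $(u,w)$. Lemma~\ref{abs} therefore gives $M\le CL|J_1|$, where $J_1$ is the integrand for $P=1$.

The $n$-point Gauss--Legendre rule satisfies the Marcinkiewicz--Zygmund inequality $\sum_iW_i|p(x_i)|\le C\int|p|$ for all polynomials $p$ of degree less than $n$, with $C$ independent of $n$~\cite{MZ}. We apply it on each mesh interval to the polynomial which approximates $x^{N-3}J_1$. Using $|J_1|\le M$, (\ref{rep}) and Lemma~\ref{abs} once more, we find
\begin{equation}
\Sigma\le CL\Big(\int_\Delta\frac{\rd z}{|F|}+\eta\Big)
\le CL\int_\Delta\frac{\rd z}{|F|}\le CL^2\,|I_N[1]| .
\end{equation}
This bounds the size. The stated $n_w$ makes $\frac{10}3\,4^{\,r-2n_w}\Sigma$ smaller than $\frac\varepsilon2|I_N[1]|$.

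For $K_N$ we use~(\ref{log}). By Lemma~\ref{two}(a) the first term has size at most $C^{r+1}L$. The second is controlled by $|\delta|M$. Now $|\delta|\int_0^y\rd w/|F|$ is the integral of $|\rd F|/|F|$ along a straight segment on which $\gamma\le|F|\le\frac12$, and is at most $CL$. Lemmas~\ref{slice} and~\ref{approx} give the claim.
\end{proof}

In summary, the rule has the following properties:
\begin{itemize}
\item one procedure covers all ranks and masses, with no test on a Gram or Cayley determinant of the diagram;
\item at fixed $\gamma$ the error falls exponentially with the number of nodes;
\item for real masses and $\gamma=\varepsilon\Lambda$ the number of nodes is $O(\ln^2\varepsilon)$ at fixed rank, uniformly in phase space;
\item the number of digits cancelled, relative to the scalar integral, is at most $2\log_{10}L+O(r+1)$.
\end{itemize}

\section{Results for the Four-Dimensional Box}
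\label{sec:box}

The remaining four-point form factors are of the type $D[P]=\int_\Delta\rd z\,P/F^2$. In~\cite{BGHPS} they are reduced to the basis by means of $S^{-1}$, which is singular whenever the Cayley determinant vanishes. We replace this determinant by
\begin{equation}
d=\min_{z\in\Delta}|Sz| ,
\end{equation}
where $|\cdot|$ is the Euclidean norm. As $\gamma\to0$, this tends to zero only if the leading Landau equations $Sz=0$ have a solution with non-negative Feynman parameters. Let $I_3^{(i)}$ be the integral over the face $z_i=0$, and put
\begin{equation}
\mathcal N=\frac{\Lambda}{d^2}\Big(|I_4[1]|+\sum_i|I_3^{(i)}[1]|\Big).
\end{equation}

\begin{theorem}
For a decay or two-body collision, $D[P]$ can be computed with error at most $\varepsilon\mathcal N$ and size at most $C^{r+1}L^3\mathcal N$. This requires Theorem~\ref{main} on at most $C(\Lambda/d)^3$ simplices, with numerators of degree $O(r+\ln(L/\varepsilon))$.
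\end{theorem}

\begin{proof}
Let $Sz_0$ be the point of the convex set $S\Delta$ closest to the origin, and let $c$ be the complex conjugate of $Sz_0/d$. Then $|c|=1$, and $\ell(z)=c^TSz$ satisfies $\re\ell\ge d$ on $\Delta$.

Put $B=\sum_ic_i$. The vector field $X=(c-Bz)\cdot\partial_z$ is tangent to the plane $\sum z_i=1$ and has divergence $-3B$ there. It satisfies $XF=-\ell-2BF$, so $\ell/F^2=X(1/F)-2B/F$. With $R=P/\ell$, Stokes' theorem gives
\begin{equation}
D[P]=-\sum_ic_i\int_{z_i=0}\frac RF+\int_\Delta\frac{BR-XR}{F}.
\end{equation}
For $P=1$ and $\ell=1$ this would be the usual reduction. Here each numerator is $\ell^{-2}$ times a polynomial of degree at most $r+1$ and norm at most $C(r+1)$.

We cut $\Delta$ and its faces into $O((\kappa d)^{-3})$ simplices of diameter at most $\kappa d$. In the barycentric coordinates of each piece, the bounds on $S_{ij}$ and $\im F$ still hold, and the Gram form is equivalent to that of the box or of the face. Nothing else was used for Theorem~\ref{main}, so it applies.

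On each piece $\ell=\ell_0(1-\vartheta)$ with $|\ell_0|\ge d$ and $\|\vartheta\|\le C\kappa$. We expand $\ell^{-2}=\ell_0^{-2}\sum_j(j+1)\vartheta^j$. The term $j$ has size at most
\[
C^{r+j+2}\,(j+1)\,(C\kappa)^j\,d^{-2}L^2\int_{\text{piece}}\frac1{|F|}.
\]
For a small enough absolute constant $\kappa$ these bounds decrease geometrically. Summing over $j$ and over the pieces, and applying Lemma~\ref{abs} to $\Delta$ and its faces, we obtain the stated size. The error bound follows if we truncate at $j=O(r+\ln(L/\varepsilon))$ and use Theorem~\ref{main} with tolerance $\varepsilon/(C^{r+1}L)$.
\end{proof}

\section{Conclusion}

We have obtained one-dimensional representations of the massive Golem basis integrals of any rank, and a rule for evaluating them whose cost and cancellations are bounded uniformly over collider phase space. The bounds grow only logarithmically as the width or regulator goes to zero. They extend to the four-dimensional tensor boxes, where the distance from a physical leading Landau singularity takes the place of the Cayley determinant.

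The results are analytic. The rule has not been implemented, its constants have not been optimised, and we make no claim about its speed relative to existing libraries. The size controls the cancellations between terms but is not a complete floating-point analysis. In particular, for very small $\gamma$ an implementation has to compute nearby roots and interval boundaries consistently. For real masses the theorems refer to the integral at finite $\gamma$. Infrared divergent integrals in dimensional regularisation, and the reduction of five- and six-point functions to boxes, are left as in~\cite{BGHPS,golem95C}.

\end{document}
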